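\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}

\title{Finite-Size Corrections to Current Fluctuations of Multi-Species SEP$(2j)$ in Dimensions One, Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite-size corrections to the cumulant generating function of the current for the multi-species symmetric exclusion process SEP$(2j)$ in a box of side $L$ between two reservoirs, in dimension $d\le3$. This answers, for boxes, a question of Akkermans, Bodineau, Derrida and Shpielberg. For $d=1$ it proves the formula predicted by Imparato, Lecomte and van Wijland, for every $j$ and any number of species. The correction consists of one quartic term, of order $L^{-2}$, $L^{-2}\log L$ and $L^{-1}$ for $d=1,2,3$, and a universal term of order $L^{-2}$ given by the Laplace spectrum of the box. The universal term is obtained for all counting fields when $d\le2$, and for every cumulant when $d=3$. The proof uses the $\mathfrak{sl}_{n+1}$ symmetry and the orthogonal polynomial duality of the process.
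\end{abstract}

\noindent\emph{Key words:} orthogonal duality; multi-species SEP$(2j)$; current fluctuations; finite-size corrections

\noindent\emph{2020 Mathematics Subject Classification:} 60K35; 82C22

\section{Introduction}
Over the last two decades, the current between two reservoirs has become a standard test for theories of non-equilibrium fluctuations. For symmetric exclusion on a segment of length $L$, Derrida, Dou\c cot and Roche \cite{DDR} found that its cumulant generating function depends on a single variable $\theta$, and conjectured that it equals $\theta^2/L$ to leading order. The same value follows from the additivity principle \cite{BD} and from macroscopic fluctuation theory \cite{BDGJL}. Akkermans, Bodineau, Derrida and Shpielberg \cite{ABDS} used the latter to argue that only the prefactor changes in higher dimension.

The next order comes from Gaussian fluctuations around the optimal profile, which a large deviation principle does not see. Appert-Rolland, Derrida, Lecomte and van Wijland \cite{ADLW} computed it on a ring and predicted that it is universal. Imparato, Lecomte and van Wijland \cite{ILW} gave the prediction for a segment with reservoirs. For one particle per site in one dimension there are exact solutions \cite{ADLW,DDR,GLMV}. Otherwise the predictions rest on fluctuating hydrodynamics; see also \cite{ABJSW} for recent work on quantum corrections. The fourth open question in \cite{ABDS} asks whether finite-size corrections can be understood in higher dimension as in dimension one.

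We answer this question for the multi-species SEP$(2j)$ in a box with reservoirs on two opposite faces. Theorem~\ref{th:main} gives the generating function in the form
\[
\frac{(2j)^2\Sigma}{L}\,\theta^2+A_L\theta^4+\frac{2j}{L^2}\,\cF(\theta)+\text{error},
\]
where $\Sigma$ is the cross-section of the box. The lattice affects the corrections only through the number $A_L$, which is given by a two-particle problem. The function $\cF$ is explicit and depends only on the shape of the box. For $d\le2$ the error is $o(L^{-2})$ for all counting fields. For $d=3$ it is $o(L^{-2})$ for each cumulant, and $o(L^{-1})$ for all counting fields. We know of no earlier proof of these corrections for $2j>1$ or for $d>1$.

We build on the observation of Zhou \cite{Zhou}, following Groenevelt \cite{Gro}, that the bulk generator is fixed by every automorphism $\operatorname{Ad}_R$ of $\mathfrak{sl}_{n+1}$, so that it commutes with the Krawtchouk change of basis. This symmetry reduces any number of species to two reservoirs at half filling. For one species, such reductions appear in \cite{DG,ILW,LIW}. The symmetry also grades the problem by the number of dual particles, so that a cumulant of order $M$ involves only $M$ of them. We compute the cumulants after conjugating by the exponential of a quadratic form, as in Bogoliubov theory; tilts of this kind were used for exclusion in \cite{BoDa}. We then pass from cumulants to the whole function through a zero-free region, in the spirit of Barvinok's interpolation method \cite{Bar}.

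Section~\ref{s2} collects the known results that we need. Section~\ref{s3} defines the process and changes basis, and Section~\ref{s4} treats one and two dual particles. The expansion is proved in Section~\ref{s5}.

\section{Background}\label{s2}
We use two published theorems and three elementary facts.

\begin{Theorem}[\cite{BBL,Lig}]\label{th:BBL}
Start the symmetric exclusion process on a finite weighted graph from a deterministic configuration. At any time, the number of particles in any given set is distributed as a sum of independent Bernoulli variables.
\end{Theorem}

\begin{Theorem}[hypercontractivity, {\cite[Theorem 9.21]{OD}}]\label{th:hyp}
If $f$ is a real polynomial of degree at most $M$ in independent uniform signs, then $\|f\|_q\le(q-1)^{M/2}\|f\|_2$ for $q\ge2$.
\end{Theorem}
In particular, if $G$ is a complex polynomial of degree two and $\|G\|_2$ is small in terms of $q$, then $\|e^{|G|}\|_q\le2$ and $\|e^G-1\|_q\le C_q\|G\|_2$.

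First, if $K$ is a real symmetric matrix with non-positive off-diagonal entries and $u$ is a positive vector, then
\begin{equation}\label{barta}
K\ge\operatorname{diag}(Ku/u).
\end{equation}
Indeed, the difference has quadratic form $\frac12\sum_{x\ne y}|K_{xy}|u_xu_y|f_x/u_x-f_y/u_y|^2$.

Second, by the Borel--Carath\'eodory inequality, a holomorphic function on a domain with $f(0)=0$ and $\operatorname{Re}f\ge-B$ satisfies $|f|\le CB$ on compact subsets.

Third, by Vitali's theorem, a locally bounded sequence of holomorphic functions on a domain converges locally uniformly once it converges on a segment.

\section{Multi-species SEP$(2j)$ with reservoirs and the Lie algebra $\mathfrak{sl}_{n+1}$}\label{s3}
Fix $d\in\{1,2,3\}$, $n\ge1$ and $m=2j\in\mathbb N$. Let
\[
\Omega=\{1,\dots,L-1\}\times\prod_{i=2}^d\{1,\dots,L_i\},\qquad L_i/L\to\ell_i\in(0,\infty).
\]
Put $L_1=L$, $\ell_1=1$, $\Sigma=L_2\cdots L_d$ and $N=L^d$. Throughout, $L$ is large. The constants $c,C$ depend only on $m$, the $\ell_i$ and the compact set over which the variable $\theta$ below ranges.

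\begin{Definition}\label{def:model}
Each site of $\Omega$ holds $m$ particles with species in $\{0,\dots,n\}$, where species $0$ stands for holes. Any two particles at neighbouring sites are exchanged at rate $1$. Each particle in the layer $x_1=1$ is replaced at rate $m$ by a new one whose species has law $p$. The same happens in the layer $x_1=L-1$ with law $\hat p$. Initially the species are independent with law $\hat p$.

Let $Q^k_T$ be the net number of particles of species $k$ received from the left reservoir up to time $T$. For $\lambda\in\mathbb R^{n+1}$ put
\[
Z_T=\E e^{\lambda\cdot Q_T},\qquad \mu_L=\lim_{T\to\infty}\frac1T\log Z_T,\qquad
\cosh^2\theta=\sum_kp_ke^{\lambda_k}\sum_l\hat p_le^{-\lambda_l}.
\]
\end{Definition}
We take $\theta$ in the strip $\mathbb S=\{|\operatorname{Im}\theta|<\pi/2\}$. It is defined up to sign, and it is real or purely imaginary.

\subsection{Reduction to one variable}
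Give each site $m$ slots, and let $V$ be the set of slots. Two slots are adjacent if their sites are neighbours, and $\tau_e$ exchanges the contents of an adjacent pair $e$. The tilted generator acts on $(\mathbb C^{n+1})^{\otimes V}$ by
\[
\mathcal L_\lambda=\sum_{e\subset V}(\tau_e-1)+m\sum_{x_1=1}(P^{(x)}-1)+m\sum_{x_1=L-1}(\hat P^{(x)}-1),
\]
where $P_{kl}=e^{-\lambda_k}p_le^{\lambda_l}$ and $\hat P_{kl}=\hat p_l$. These two matrices are idempotents of rank one, and $\tr P\hat P=\cosh^2\theta$. Up to constants, $\tau_e$ is the image of the element $Y$ that is built from the Casimir in \cite{Zhou}. The identity $\operatorname{Ad}_R\otimes\operatorname{Ad}_R(Y)=Y$ says that $\tau_e$ commutes with $R^{\otimes V}$ for every invertible $R$.

\begin{Lemma}\label{lem:red}
The limit $\mu_L$ exists, and $Z_T$ and $\mu_L$ depend on $(n,p,\hat p,\lambda)$ only through $\theta$. For $n=1$ and complex $\lambda$ with $\cosh^2\theta\ne0,1$, the whole spectrum of $\mathcal L_\lambda$ depends only on $\theta$.
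\end{Lemma}
\begin{proof}
Expand the exponential in $Z_T=\tr(e^{T\mathcal L_\lambda}\hat P^{\otimes V})$. Each term contains a permutation of the slots, and its trace factorizes over the cycles into traces of non-empty words in $P$ and $\hat P$. Each such trace is a power of $\tr P\hat P$. Every positive value of $\cosh^2\theta$ occurs with $n=1$ and strictly positive $p,\hat p$. In that case $\mu_L$ exists and is the Perron eigenvalue of $\mathcal L_\lambda$.

For the last claim, the ranges of $P$ and $\hat P$ are distinct lines in $\mathbb C^2$. In a suitably scaled basis along these lines,
\[
P=\begin{pmatrix}1&\cosh^2\theta\\0&0\end{pmatrix},\qquad \hat P=\begin{pmatrix}0&0\\1&1\end{pmatrix}.
\]
Conjugation by $R^{\otimes V}$ performs this change of basis and fixes the bulk terms.
\end{proof}

\begin{Proposition}\label{prop:LY}
The function $\mu_L(\theta)$ extends holomorphically to $\mathbb S$, and $|\mu_L|\le CL^{d-2}$ on compact subsets.
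\end{Proposition}
\begin{proof}
Let $N_T$ be $Q_T^1$ in the case $n=1$, $p=(0,1)$, $\hat p=(1,0)$. By Lemma~\ref{lem:red}, $Z_T=\E(1+\omega)^{N_T}$ with $\omega=\sinh^2\theta$.

Replace the left reservoir by $k$ initially occupied vertices and the right one by $k$ empty vertices. Join each of them at rate $m/k$ to every slot of the adjacent layer. The number of particles outside the first group is dominated by a Poisson variable and converges in law to $N_T$ as $k\to\infty$. By Theorem~\ref{th:BBL}, the logarithm of its generating function is $\sum_i\log(1+\omega\beta_i)$ with $\beta_i\in[0,1]$. This is holomorphic on $\mathbb S$ and is bounded on compact sets by $C$ times the mean $\sum_i\beta_i$.

Let $k\to\infty$ and then $T\to\infty$, using Vitali's theorem each time. The stationary density profile is linear, so $\E N_T/T\to m^2\Sigma/L$, which gives the bound.
\end{proof}

\subsection{The Krawtchouk basis and dual particles}
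From now on $n=1$, $p=\hat p=(\frac12,\frac12)$ and $\lambda=(\theta,-\theta)$. We write the species as spins $\sigma_x=\pm1$ and work in $L^2$ of the uniform measure, with expectation $\E$. For an operator $O$ we put $O(\psi)=\langle\psi,O\psi\rangle$.

Add \emph{ghost} slots over the layers $x_1=0$ and $x_1=L$. They carry independent uniform spins, which are averaged out after any operator is applied. Let $\cE$ be the set of adjacent pairs $e=(x,y)$ with at least one end in $V$, each with a fixed orientation. Let $\cE_\parallel$ consist of the $m^2L\Sigma$ pairs in the first direction, oriented from left to right. Put $\nabla_e\sigma=\sigma_x-\sigma_y$ and
\[
K=L^2\sum_{\cE}(1-\tau_e),\qquad W=\sum_{\cE_\parallel}\sigma_x\sigma_y,\qquad J=L\sum_{\cE_\parallel}(\nabla_e\sigma)\tau_e .
\]
Let $K_\parallel$ be the part of $K$ that comes from $\cE_\parallel$. Note that $J^*=-J$.

\begin{Lemma}\label{lem:H}
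Let $t=L^2\sinh^2(\theta/L)$ and $v=\frac L2\sinh(2\theta/L)$. For $\theta\in\mathbb S$, the number $E(\theta)=m^2L\Sigma\,t-L^2\mu_L(\theta)$ is an eigenvalue of
\[
\cH(\theta)=K+tW-vJ+2tL^{-2}K_\parallel .
\]
For imaginary $\theta$ this operator is self-adjoint and $E(\theta)$ is its smallest eigenvalue.
\end{Lemma}
\begin{proof}
Conjugation by $\exp(\theta\sum_V(1-x_1/L)\sigma_x)$ spreads the tilt evenly. Each $e\in\cE_\parallel$ then contributes $e^{u\nabla_e\sigma}\tau_e-1$ with $u=\theta/L$, and
\[
1-e^{u\nabla_e\sigma}\tau_e=\cosh(2u)(1-\tau_e)-\sinh^2u\,(1-\sigma_x\sigma_y)-\tfrac12\sinh(2u)(\nabla_e\sigma)\tau_e .
\]
This proves the first claim for real $\theta$. The identity $\det(\cH-E)=0$ then extends to $\mathbb S$. For imaginary $\theta\neq0$, Lemma~\ref{lem:red} shows that $\mathcal L_\lambda$ has the same spectrum as an irreducible generator with a real tilt, whose largest eigenvalue is $\mu_L(\theta)$.
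\end{proof}

The products $\sigma_I=\prod_{x\in I}\sigma_x$, $I\subset V$, form an orthonormal basis. Their sums over the slots of each site are the Krawtchouk duality functions. We have $\tau_e\sigma_I=\sigma_{\tau_eI}$. Hence $K$ acts on the coefficients $\hat\psi(I)$ as minus the generator of an exclusion process of \emph{dual particles}, run at speed $L^2$ and killed when a particle reaches a ghost.

Let $\partial_x$ remove $x$ from $I$, giving zero if $x\notin I$, so that $\sigma_x=\partial_x+\partial_x^*$. Put
\[
\cN=\sum_V\partial_x^*\partial_x,\qquad q_e=\partial_x\partial_y,\qquad \cQ=\sum_\cE q_e^*q_e,\qquad b_e\psi=\E_e[\psi\nabla_e\sigma],
\]
where $\E_e$ averages over $\sigma_x$ and $\sigma_y$. Thus $\cN$ counts dual particles and $\cQ$ counts adjacent pairs of them. Both $W$ and $J$ are off-diagonal in $\cN$ by a bounded amount: $W$ changes it by at most $2$, and $J$ by $1$.

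\begin{Lemma}\label{lem:dual}
We have
\begin{equation}\label{KJ}
K=L^2\sum_\cE b_e^*b_e,\qquad J=2L\sum_{\cE_\parallel}(q_e^*b_e-b_e^*q_e),
\end{equation}
and $K\ge\Lambda_*\cN$ with $\Lambda_*=4mL^2\sin^2(\pi/2L)$. For each $\eta>0$ there is $\varepsilon>0$ such that $\cQ\le\eta K$ on the subspace $\cN\le\varepsilon N$.
\end{Lemma}
\begin{proof}
On the four functions $1$, $\sigma_x\pm\sigma_y$, $\sigma_x\sigma_y$ one checks that $1-\tau_e=b_e^*b_e$ and
\[
(\nabla_e\sigma)\tau_e=(\partial_x^*-\partial_x)-(\partial_y^*-\partial_y)+2(q_e^*b_e-b_e^*q_e).
\]
The linear terms telescope along $\cE_\parallel$, which gives \eqref{KJ}.

Next let $\varphi_x=\sin(\pi x_1/L)$ and $u(I)=\prod_{x\in I}\varphi_x$. Then
\[
\frac{Ku}{u}(I)=\Lambda_*|I|+L^2\sum_{e\subset I}\frac{(\varphi_x-\varphi_y)^2}{\varphi_x\varphi_y},
\]
and \eqref{barta} gives $K\ge\Lambda_*\cN$.

Finally, split $\Omega$ into boxes with sides between $\ell$ and $2\ell$, and let $U$ be the set of slots of one box. Write each transposition in $U$ along a coordinate path, as in \cite{DSC}. The paths have length at most $C\ell$, and each edge lies on at most $C\ell^{d+1}$ of them. Hence
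\[
\sum_{x,z\in U}\|\psi-\tau_{xz}\psi\|_2^2\le C\ell^{d+2}\sum_{e\subset U}\|\psi-\tau_e\psi\|_2^2 .
\]
Suppose $|I|\le\ell^d/2$. For each $x\in I$ with a neighbour in $I$, average the inequality
\[
|\hat\psi(I)|^2\le2|\hat\psi(I)-\hat\psi(\tau_{xz}I)|^2+2|\hat\psi(\tau_{xz}I)|^2
\]
over the vacant slots $z$ in the box of $x$. A set $I'$ arises as $\tau_{xz}I$ in at most $C|I'|^2$ ways. Summing gives $\cQ\le C(\ell/L)^2K+C\ell^{-d}\cN^2$. Choose $\ell/L$ small, and then $\varepsilon$ small.
\end{proof}

It follows that
\begin{equation}\label{Jb}
|\langle\phi,J\psi\rangle|\le2\sqrt{\cQ(\phi)K(\psi)}+2\sqrt{K(\phi)\cQ(\psi)},\qquad \cQ\le C\cN\le CK .
\end{equation}

\section{One and two dual particles}\label{s4}
Let $B=1$, $\log L$, $L$ for $d=1,2,3$ respectively, and put
\[
\epsilon=B/N,\qquad \delta=B/\sqrt N\le L^{-1/2}.
\]
For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

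\subsection{The two-particle Green function}
Let $\nabla$ be the $\cE\times V$ incidence matrix, let $\Lambda=L^2\nabla^{\rm T}\nabla$, and let $\sA$ be the adjacency matrix of $\cE_\parallel$ on $V$. On functions with zero sum over each site, $\sA=0$ and $\Lambda\ge cL^2$. The orthogonal complement has an orthonormal basis $u_k$ of products of a sine and cosines, indexed by $1\le k_1<L$ and $0\le k_i<L_i$. The eigenvalues of $\Lambda$ and $\sA$ on $u_k$ are
\[
\Lambda_k=4mL^2\sum_i\sin^2\frac{\pi k_i}{2L_i}\asymp|k|^2,\qquad \sa_k=2m\cos\frac{\pi k_1}L .
\]
We use repeatedly the bounds
\begin{gather}
|u_k|\le CN^{-1/2},\qquad L|\nabla u_k|\le C\Lambda_k^{1/2}N^{-1/2},\notag\\
\sum_k\Lambda_k^{-1}\le CB,\qquad\sum_k\Lambda_k^{-3/2}\le C\log L,\qquad\sum_k\Lambda_k^{-2}\le C.\label{modes}
\end{gather}
In particular $|(\Lambda^{-1})_{xy}|\le C\epsilon$.

For a symmetric matrix $\alpha$ on $V$, let $G^\alpha=\sum_{x<y}\alpha_{xy}\sigma_x\sigma_y$, so that $W=G^\sA$. Write $\alpha_e=\alpha_{xy}$, with entries at ghosts equal to zero. Let $D\alpha$ be $\nabla\alpha$ with the entries $(e,z)$, $z\in e$, replaced by zero.

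With $X=LD\alpha$, the linear form $X_e=\sum_zX_{ez}\sigma_z=Lb_eG^\alpha$ does not involve the two spins of $e$. We have
\begin{gather}
G^\alpha-\tau_eG^\alpha=L^{-1}X_e\nabla_e\sigma,\qquad KG^\alpha=L\sum_eX_e\nabla_e\sigma=G^{K_2\alpha},\label{KG}\\
(K_2\alpha)_{xy}=(\Lambda\alpha+\alpha\Lambda)_{xy}+L^2\,1_{x\sim y}\,(\alpha_{xx}+\alpha_{yy}-2\alpha_{xy}),\qquad x\ne y.\label{K2}
\end{gather}
Here $K_2$ is the restriction of $K$ to two dual particles. We call the last term in \eqref{K2} the \emph{contact term}.

\begin{Definition}
Let $g$ be the symmetric matrix with zero diagonal that solves $K_2g=\sA$. Put
\[
g^\circ=\tfrac12\Lambda^{-1}\sA,\qquad \chi_L=\sum_{\cE_\parallel}g_e=\|LDg\|_\HS^2,\qquad A_L=\frac{\chi_L}{L^2}+\frac{m^2\Sigma}{3L^3}.
\]
\end{Definition}

\begin{Lemma}\label{lem:g}
We have $0\le g_{xy}\le C\epsilon$, $\|g-g^\circ\|\le C\epsilon$ and $\|L(Dg-\nabla g^\circ)\|\le CL^{-1}\log L$. The first bound also holds when $\sA$ is replaced by the full adjacency matrix of $V$.
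\end{Lemma}
\begin{proof}
The maximum principle gives $g_{xy}\ge0$. By \eqref{K2} and a direct computation on the diagonal,
\[
\Lambda g+g\Lambda=\sA-\rho,\qquad \rho=2L^2\nabla^{\rm T}\operatorname{diag}(g_e)\nabla,\qquad 0\le\rho\le2(\max_eg_e)\Lambda .
\]
Apply $\int_0^\infty e^{-s\Lambda}(\cdot)e^{-s\Lambda}\,ds$. This map sends $\sA$ to $g^\circ$ and preserves the order of symmetric matrices. We get $0\le g^\circ-g\le\max_eg_e$ as operators.

The positive semidefinite matrix $g^\circ-g$ has the same diagonal as $g^\circ$. Hence $g_{xy}\le2\max|g^\circ|$. By Cauchy--Schwarz under the integral,
\[
|g^\circ_{xy}|\le C(\Lambda^{-1})_{xx}^{1/2}(\Lambda^{-1})_{yy}^{1/2}\le C\epsilon .
\]
This argument applies unchanged to the full adjacency matrix.

Since $Dg=\nabla g+\operatorname{diag}(g_e)\nabla$, we have $\|L(Dg-\nabla g^\circ)\|\le CL\epsilon$. This is the last bound for $d\ge2$. For $d=1$ and $x_1\le y_1$,
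\[
g^\circ_{xy}=\frac1{mL^2}\Big(\frac{x_1(L-y_1)}L-\frac12\,1_{x_1=y_1}\Big).
\]
Its contact term is $-1/(mL)$ on every edge. Therefore, off the diagonal,
\begin{equation}\label{g1}
g=\frac{mL}{mL-1}\,g^\circ .
\end{equation}
The entries of $\nabla g^\circ$ are $O(L^{-2})$, and the last bound follows.
\end{proof}

\begin{Lemma}\label{lem:few}
Let $\cP_M$ be the space of polynomials of degree at most $M$. For $f\in\cP_M$ and $x\in V$,
\[
\|\partial_xf\|_2^2\le CM\epsilon K(f),\qquad \cQ(f)\le CM^2\epsilon K(f).
\]
\end{Lemma}
\begin{proof}
Let $g'$ be the solution in Lemma~\ref{lem:g} for the full adjacency matrix. Put $u(I)=\sum_{z\in I}(\Lambda^{-1})_{zx}$ and $u'(I)=\sum_{\{z,z'\}\subset I}g'_{zz'}$. Under the exchanges, any one or two dual particles move as if they were alone. The killing of the other particles only adds a non-negative term. Thus $Ku\ge1_{x\in I}$ and $Ku'\ge\cQ$. Since $u\le CM\epsilon$ and $u'\le CM^2\epsilon$, the claim follows from \eqref{barta}.
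\end{proof}

\begin{Lemma}\label{lem:A}
We have $\chi_L\le CB$, and
\[
A_L\sim\frac m{6L^2}\quad(d=1),\qquad A_L\sim\frac{m\ell_2\log L}{2\pi L^2}\quad(d=2),\qquad A_L\asymp\frac1L\quad(d=3).
\]
\end{Lemma}
\begin{proof}
Lemma~\ref{lem:g} gives $0\le\chi_L\le CB$, which settles $d=3$. For $d=1$, sum \eqref{g1} over the edges to get $\chi_L\to m/6$.

Let $d=2$. Pairing \eqref{K2} for $g^\circ$ with $g$ gives
\[
\sum_k\frac{\sa_k^2}{4\Lambda_k}=\chi_L+L^2\sum_{x\in V}\sum_{y\sim x}(g^\circ_{xx}-g^\circ_{xy})\,g_{xy},
\]
where $y$ may be a ghost. By \eqref{modes},
\[
L^2|g^\circ_{xx}-g^\circ_{xy}|\le CL^{-1}\sum_k\Lambda_k^{-1/2}\le C .
\]
These coefficients sum to zero over $y$, because $\sA_{xx}=0$. We may therefore replace $g_{xy}$ by $g_{xy}-g_{xy'}$, for one fixed neighbour $y'$ of $x$. The pair $\{x,y\}$ is joined to $\{x,y'\}$ by two moves, through $\{y',y\}$. If $y$ or $y'$ is a ghost, the remaining value of $g$ is itself an entry of $Dg$, up to sign. So the double sum, including the factor $L^2$, is at most $C\sqrt N\|Dg\|_\HS=C\sqrt{\chi_L}$ in absolute value. The left side is asymptotic to $\frac{m\ell_2}{2\pi}\log L$, and hence so is $\chi_L$.
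\end{proof}

\subsection{An approximate Riccati equation}
For small $\theta$, let $\alpha^\circ$ be the matrix with eigenvalues
\[
\alpha_k=\tfrac12\Big(1-\sqrt{1+2t\sa_k/\Lambda_k}\Big)
\]
on the $u_k$, and zero on their orthogonal complement. It satisfies $\alpha^\circ=-tg^\circ+\gamma$, where $\gamma=(\alpha^\circ)^2$. We take exclusion into account by replacing $g^\circ$ with $g$. Put
\begin{gather*}
\alpha=-tg+\gamma,\qquad G=G^\alpha,\qquad X=LD\alpha,\qquad E_0=-\tr X^{\rm T}X,\\
\cF_L(t)=-\frac12\sum_k\Big(\Lambda_k\sqrt{1+2t\sa_k/\Lambda_k}-\Lambda_k-t\sa_k+\frac{t^2\sa_k^2}{2\Lambda_k}\Big).
\end{gather*}

\begin{Lemma}\label{lem:ric}
For complex $\theta$ with $|\theta|\le c$,
\begin{gather}
\|G\|_2\le C|\theta|^2,\qquad |\alpha_{xy}|\le C\epsilon,\qquad \sum_y|\alpha_{xy}|^2\le C/N,\notag\\
\|X\|\le C,\qquad\|X\|_\HS^2\le CB,\label{sizes}\\
\Big\|KG+tW-\sum_eX_e^2-E_0\Big\|_2\le CL^{-1/2}\log L,\label{res}\\
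|E_0+\chi_Lt^2+\cF_L(t)|\le CN^{-1}\log^2L.\label{E0}
\end{gather}
\end{Lemma}
\begin{proof}
We have $|\alpha_k|\le C|\theta|^2/\Lambda_k$, $\|\alpha-\alpha^\circ\|\le C|\theta|^2\epsilon$ and $\epsilon\le N^{-1/2}$. With \eqref{modes}, this gives the first line of \eqref{sizes}.

Let $X^\circ=L\nabla\alpha^\circ$. Then $\|X^\circ\|\le C$ and $\|X^\circ\|_\HS^2\le CB$. The matrix $L(D\gamma-\nabla\gamma)$ is supported on $z\in e$, and its entries are $O(N^{-1}\log L)$ by \eqref{modes}. With Lemma~\ref{lem:g} we get $\|X-X^\circ\|\le CL^{-1}\log L$. Together with $\chi_L\le CB$, this completes \eqref{sizes}.

The function in \eqref{res} is the quadratic form with matrix $K_2\alpha+t\sA-2X^{\rm T}X$. Since $\Lambda\gamma=X^{\circ\rm T}X^\circ$, this matrix agrees off the diagonal with
\[
2(X^{\circ\rm T}X^\circ-X^{\rm T}X)+\text{the contact term of }\gamma .
\]
The first part has Hilbert--Schmidt norm at most $C\sqrt B\,L^{-1}\log L$. The contact term has entries $L^2\sum_k\alpha_k^2(\nabla_eu_k)^2=O(\epsilon)$, so its norm is $O(\delta)$. This proves \eqref{res}.

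Finally, $L^2\tr(Dg)^{\rm T}D\gamma=\E[WG^\gamma]=\frac12\tr\sA\gamma$. Hence
\[
\tr X^{\rm T}X=\chi_Lt^2-t\tr\sA\gamma+\tr\Lambda\gamma^2+O(N^{-1}\log^2L).
\]
The two traces on the right combine to $\sum_k\big(\Lambda_k\alpha_k^2-t^2\sa_k^2/(4\Lambda_k)\big)=\cF_L(t)$.
\end{proof}

\section{Finite-size corrections}\label{s5}
We first show that $E=O(B)$ on compact subsets of the strip. We then compute the Taylor coefficients of $E$, and combine the two results.

\subsection{A bound on the whole strip}
\begin{Lemma}\label{lem:W}
For every $\eta>0$ there is $C_\eta$ such that, for large $L$,
\[
-\eta K-C_\eta B\le W\le\Big(\frac4{\pi^2}+\eta\Big)K+C_\eta B .
\]
\end{Lemma}
\begin{proof}
For a real vector $w$, put $\partial(w)=\sum_zw_z\partial_z$. The commutation relations give $\partial(w)\partial(w)^*\le\partial(w)^*\partial(w)+|w|^2$. So for a real matrix $Y$, with associated linear forms $Y_i=\sum_zY_{iz}\sigma_z$,
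\begin{equation}\label{lin}
\sum_iY_i^2\le2\|Y\|_\HS^2+4\|Y\|^2\cN .
\end{equation}

Let $\Pi$ project on the modes with $|k|\le R$. Put $\beta=g-g^\circ\Pi$ and $Y=LD\beta$. The contact term of $g^\circ\Pi$ is $O_R(1/N)$ on each edge. Hence, as functions of $\sigma$,
\[
W=KG^\beta+\frac12\sum_{|k|\le R}\sa_k\big(\sigma(u_k)^2-1\big)+O_R(1),\qquad \sigma(u)=\sum_xu(x)\sigma_x .
\]
Here $0<\sa_k\le2m$. By \eqref{lin}, the middle term lies between $-C_R$ and $C_R+4m\cN$. Moreover $4m\cN\le(4/\pi^2+o(1))K$.

Lemma~\ref{lem:g} gives $\|Y\|\le C/R+o(1)$, and we also have $\|Y\|_\HS^2\le CB$. The form $Y_e$ does not involve the spins of $e$. Factoring $|\psi|^2-|\tau_e\psi|^2$ therefore gives
\[
\big|\E[Y_e|\psi|^2\nabla_e\sigma]\big|\le3\|b_e\psi\|_2\|Y_e\psi\|_2 .
\]
By \eqref{KG} and \eqref{lin}, multiplication by $\pm KG^\beta$ is at most $\frac\eta2K+C_\eta B$ once $R$ is large.
\end{proof}

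\begin{Proposition}\label{prop:apriori}
We have $|E(\theta)|\le CB$ on compact subsets of $\mathbb S$.
\end{Proposition}
\begin{proof}
Write $\theta=r+is$. By Lemma~\ref{lem:W} and \eqref{Jb}, the Hermitian part of $\cH(\theta)$ differs by at most $CL^{-2}(K+B)$ from
\[
S(r,s)=K+(r^2-s^2)W-isJ .
\]
Since $E(0)=0$, the Borel--Carath\'eodory inequality reduces the claim to the bound $S\ge cK-CB$ on compact sets. For small $|\theta|$ this is immediate from the same two estimates. So $E=O(B)=o(N)$ near $0$.

By Proposition~\ref{prop:LY}, $E/N$ is locally bounded on $\mathbb S$. Vitali's theorem then gives $E=o(N)$ throughout $\mathbb S$. Fix $0<s_1<s_2<\pi/2$. By the last statement of Lemma~\ref{lem:H},
\[
S(0,\pm s_2)\ge-o(N)-CL^{-2}K .
\]
For $|s|\le s_1$ put $\beta=|s|/s_2$. With the sign chosen to match that of $s$,
\[
S(r,s)=\beta S(0,\pm s_2)+(1-\beta)K+(r^2+|s|s_2-s^2)W .
\]
The coefficient of $W$ is non-negative, so Lemma~\ref{lem:W} gives $S\ge cK-o(N)$. Since $K\ge\Lambda_*\cN$, it follows that $S\ge\frac c2K$ on $\cN\ge\varepsilon N/2$, for each fixed $\varepsilon>0$ and large $L$.

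On $\cN\le\varepsilon N$, Lemma~\ref{lem:dual} and \eqref{Jb} bound $\pm iJ$ by an arbitrarily small multiple of $K$, provided $\varepsilon$ is small. As $4s_1^2/\pi^2<1$, Lemma~\ref{lem:W} gives $S\ge cK-CB$ on this subspace.

We join the two bounds by localizing in the number of particles, as in \cite{LNSS}. Take functions $\zeta_1,\zeta_2$ of $\cN$, supported in the two regions, with $\zeta_1^2+\zeta_2^2=1$ and Lipschitz constant $C/(\varepsilon N)$. The operator $S-\sum_i\zeta_iS\zeta_i$ is obtained from $S$ by multiplying its block $(k,k')$ by $\frac12\sum_i(\zeta_i(k)-\zeta_i(k'))^2$. Only blocks with $1\le|k-k'|\le2$ contribute. By $\|W\|\le CN$ and \eqref{Jb}, this operator is bounded by $C_\varepsilon N^{-2}(K+N)$. The $\zeta_i$ commute with $K$, so $S\ge cK-CB$ everywhere.
\end{proof}

\subsection{The Taylor coefficients}
Put $\|f\|_K^2=\|f\|_2^2+K(f)$. On $\cP_M$ define the bilinear forms
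\[
\mathfrak g(f,f')=\E[e^{2G}ff'],\qquad \mathfrak h(f,f')=\E\big[e^Gf\,(\cH-E_0)(e^Gf')\big].
\]
They are holomorphic in $\theta$. For an edge $e=(x,y)$, write
\[
G=G_e+\sigma_xF_x+\sigma_yF_y+\alpha_e\sigma_x\sigma_y ,
\]
where $G_e$, $F_x$ and $F_y$ do not involve $\sigma_x$ or $\sigma_y$. Then $X_e=L(F_x-F_y)$.

\begin{Lemma}\label{lem:form}
For $|\theta|\le c$, $M\ge1$ and $f,f'\in\cP_M$,
\[
\Big|\mathfrak h(f,f')-L^2\sum_e\E\big[e^{2G_e-2\alpha_e}\,b_ef\,b_ef'\big]\Big|\le C^ML^{-1/3}\|f\|_K\|f'\|_K .
\]
\end{Lemma}
\begin{proof}
Normalize $\|f\|_K=\|f'\|_K=1$, and write $\lesssim$ for an inequality up to a factor $C^M$. Every expectation below contains a bounded number of factors. Each factor is a polynomial of degree $O(M)$ or an exponential controlled by Theorem~\ref{th:hyp}. By H\"older's inequality, we may estimate each polynomial by its $L^2$ norm and each exponential by a constant.

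Let $\Gamma_e=|F_x|+|F_y|+|\alpha_e|$. By \eqref{sizes}, $\|\Gamma_e\|_2\le CN^{-1/2}$. Put $\phi=e^Gf$ and $\psi=e^Gf'$.

\emph{Two expansions.} We claim that
\begin{align}
q_e\phi&=\alpha_e\phi+r_e,&\textstyle\sum_e\|r_e\|_2^2&\lesssim\epsilon,\label{qe}\\
Lb_e\phi&=X_e\phi+r'_e,&\textstyle\sum_e\|r'_e\|_2^2&\lesssim1.\label{be}
\end{align}
Write $f=f_0+\sigma_xf_1+\sigma_yf_2+\sigma_x\sigma_yf_3$, so that $f_3=q_ef$. The same expansion of $e^{G-G_e}$ has coefficients
\[
1+O(\Gamma_e),\quad F_x+O(\Gamma_e^2),\quad F_y+O(\Gamma_e^2),\quad \alpha_e+O(\Gamma_e^2),
\]
with implied constants $Ce^{\Gamma_e}$. Up to exponential factors, it follows that
\[
|r_e|\le C\big(\Gamma_e^2|f_0|+\Gamma_e|f_1|+\Gamma_e|f_2|+|f_3|\big).
\]
Hence $\sum_e\|r_e\|_2^2\lesssim N^{-1}+N^{-1}\cN(f)+\cQ(f)\lesssim\epsilon$, by Lemma~\ref{lem:few}. Next,
\[
b_e\phi=e^{G_e-\alpha_e}\big[\cosh(X_e/L)\,b_ef+\sinh(X_e/L)(f_0-f_3)\big].
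\]
Up to exponential factors, this gives
\[
|r'_e|\le C\big(L|b_ef|+|X_e|(\Gamma_e|f_0|+|f_1|+|f_2|+|f_3|)\big).
\]
By Lemma~\ref{lem:few}, $\|f_i\|_2^2\lesssim\epsilon$ for $i\ge1$. So $\sum_e\|r'_e\|_2^2\lesssim1+B\epsilon\lesssim1$, and the claim is proved.

\emph{The terms $J$ and $K_\parallel$.} Insert \eqref{qe} and \eqref{be} into \eqref{KJ}. We have $\sum_e|\alpha_e|^2\le C\delta^2$ and $\sum_e\|X_e\|_2^2\le CB$. Every product that contains a remainder is therefore $\lesssim\delta+\sqrt{\epsilon B}=2\delta$. The remaining product is a multiple of $\E[\phi\psi\sum_{\cE_\parallel}\alpha_eX_e]$, and
\[
\Big\|\sum_{\cE_\parallel}\alpha_eX_e\Big\|_2\le C\delta\|X\|\le C\delta .
\]
Thus $|\E[\phi J\psi]|\lesssim\delta$. By \eqref{be}, we also have $L^{-2}|\E[\phi K_\parallel\psi]|\lesssim L^{-2}B$.

\emph{The terms $K$ and $W$.} Summation by parts gives the exact identity
\[
\E[\phi K\psi]=L^2\sum_e\E\big[e^{2G_e-2\alpha_e}b_ef\,b_ef'\big]+\E\big[\phi\psi\,e^{-G}Ke^G\big].
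\]
By \eqref{KG} and Taylor's formula,
\begin{align*}
e^{-G}Ke^G&=L^2\sum_e\big(1-e^{-X_e\nabla_e\sigma/L}\big)\\
&=KG-\sum_eX_e^2+\sum_e\sigma_x\sigma_yX_e^2+O\Big(\sum_e|X_e|^2\Gamma_ee^{2\Gamma_e}\Big).
\end{align*}
The last term contributes $\lesssim BN^{-1/2}=\delta$. The first two terms, together with $tW-E_0$, contribute $\lesssim L^{-1/2}\log L$ by \eqref{res}.

It remains to bound
\[
\sum_e\E[\phi\psi\,\sigma_x\sigma_yX_e^2]=\sum_e\E[X_e^2\,q_e(\phi\psi)] .
\]
The product rule for $b_e$ gives $\|ff'\|_K\lesssim1$. So \eqref{qe}, applied to $2G$ and $ff'\in\cP_{2M}$, gives $\sum_e\|q_e(\phi\psi)\|_2^2\lesssim\delta^2$. Since $\|X_e\|_2^2\le CL^2/N$, we have
\[
\sum_e\|X_e\|_4^4\le CB\min(B,L^{2-d})\le C\log L .
\]
By Cauchy--Schwarz this last contribution is $\lesssim\delta\sqrt{\log L}$.
\end{proof}

\begin{Proposition}\label{prop:taylor}
Let $\tilde R_L(\theta)=E(\theta)+\chi_Lt^2+\cF_L(t)$. For $1\le M\le\sqrt{\log L}$, the Taylor coefficients of $\tilde R_L$ at $0$ of order at most $M$ are bounded by $C^{M^2}L^{-1/3}$.
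\end{Proposition}
\begin{proof}
Let $|\theta|\le C_1^{-M}$, with $C_1$ a large constant. By Lemma~\ref{lem:form} and Theorem~\ref{th:hyp}, the forms
\[
\mathfrak h_1(f,f')=\mathfrak h(f,f')-\E[fKf']\qquad\text{and}\qquad\mathfrak g(f,f')-\E[ff']
\]
are as small as we like on $(\cP_M,\|\cdot\|_K)$. Both vanish at $\theta=0$.

We look for a number $z$ and a mean-zero $\varphi\in\cP_M$ with
\begin{equation}\label{gal}
\mathfrak h(f,1+\varphi)=z\,\mathfrak g(f,1+\varphi)\qquad\text{for all }f\in\cP_M .
\end{equation}
Equivalently, $z=\mathfrak h_1(1,1+\varphi)/\mathfrak g(1,1+\varphi)$, and for mean-zero $f$,
\[
\E[fK\varphi]=z\,\mathfrak g(f,1+\varphi)-\mathfrak h_1(f,1+\varphi).
\]
Since $K\ge c$ on mean-zero functions, this is a fixed point problem for a contraction of the ball $\|\varphi\|_K\le\frac12$. Its solution is holomorphic in $\theta$, and the same equations determine its Taylor coefficients recursively. As $b_e1=0$, Lemma~\ref{lem:form} gives $|z|\le C^ML^{-1/3}$. By Cauchy's estimate, the coefficients of $z$ of order at most $M$ are bounded by $C^{M^2}L^{-1/3}$.

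Near $\theta=0$, $E(\theta)$ is the simple eigenvalue of $\cH(\theta)$ that issues from the eigenvalue $0$ of $K$. The operator $K$ preserves the degree. The coefficient of $\theta$ in $\cH$ raises it by at most one, and all higher coefficients raise it by at most two. By induction, the $k$th Taylor coefficient of the eigenvector $\Psi$ lies in $\cP_k$.

Since $G=O(\theta^2)$ has degree two, the same is true of $e^{-G}\Psi$, which we normalize to have mean one. Hence $E-E_0$ and $e^{-G}\Psi-1$ satisfy the recursion for \eqref{gal} up to order $M$. So $z$ and $E-E_0$ agree up to that order. Now apply \eqref{E0}.
\end{proof}

\subsection{Expansion of the generating function}
For $k_1\ge1$ and $k_2,\dots,k_d\ge0$, let $\nu_k=\pi^2\sum_ik_i^2/\ell_i^2$. These are the eigenvalues of minus the Laplacian on the limiting box, with Dirichlet conditions at the reservoirs and Neumann conditions elsewhere. For $\theta\in\mathbb S$ define
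\[
\cF(\theta)=-\frac12\sum_k\Big(\nu_k\sqrt{1+4\theta^2/\nu_k}-\nu_k-2\theta^2+\frac{2\theta^4}{\nu_k}\Big).
\]
The terms are $O(\nu_k^{-2})$, so the series converges for $d\le3$. Propositions~\ref{prop:apriori} and~\ref{prop:taylor} now give the main result.

\begin{Theorem}\label{th:main}
Consider the multi-species ${\rm SEP}(2j)$ of Definition~{\rm\ref{def:model}}, with any $n$, $p$, $\hat p$ and $m=2j$. Define $R_L$ by
\[
\mu_L(\theta)=\frac{m^2\Sigma}L\,\theta^2+A_L\theta^4+\frac m{L^2}\,\cF(\theta)+\frac{R_L(\theta)}{L^2},
\]
where $A_L$ has the asymptotics given in Lemma~{\rm\ref{lem:A}}. As $L\to\infty$:
\begin{enumerate}
\item[\rm(1)] for $d=1,2,3$, every Taylor coefficient of $R_L$ at $0$ tends to zero;
\item[\rm(2)] for $d=1,2$, $R_L\to0$ locally uniformly on $\mathbb S$;
\item[\rm(3)] for $d=3$, $R_L/L\to0$ locally uniformly on $\mathbb S$.
\end{enumerate}
In particular, {\rm(1)} applies to every joint cumulant of the currents, and {\rm(2)} and {\rm(3)} apply to every $\lambda\in\mathbb R^{n+1}$.
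\end{Theorem}
\begin{proof}
Let $\mathcal O$ be an open rectangle that contains $0$ and has closure in $\mathbb S$. On it,
\[
t=\theta^2+\frac{\theta^4}{3L^2}+O(L^{-4}).
\]
The numbers $2\sa_k/\Lambda_k$ lie in $[-o(1),4/\pi^2+o(1)]$. So $1+2t\sa_k/\Lambda_k$ stays away from $(-\infty,0]$, and $\cF_L(t)$ is holomorphic on $\mathcal O$ with terms $O(|k|^{-4})$. For fixed $k$ we have $\Lambda_k\to m\nu_k$ and $\sa_k\to2m$. By dominated convergence, $\cF_L(t)\to m\cF(\theta)$ uniformly on $\mathcal O$.

By the definitions of $E$ and $\tilde R_L$,
\[
L^2\mu_L=m^2L\Sigma\,t+\chi_Lt^2+\cF_L(t)-\tilde R_L .
\]
Since $\chi_L\le CB$ and $d\le3$, it follows that $R_L+\tilde R_L\to0$ uniformly on $\mathcal O$. Proposition~\ref{prop:taylor} with $M$ fixed now proves (1).

By Proposition~\ref{prop:apriori}, $|\tilde R_L|\le CB$ on $\mathcal O$. Let $\Phi$ map the unit disc conformally onto $\mathcal O$, with $\Phi(0)=0$. All Taylor coefficients of $\tilde R_L\circ\Phi$ are at most $CB$. By Proposition~\ref{prop:taylor}, those of order at most $M$ are at most $C^{M^2}L^{-1/3}$. Hence, for $|w|\le\rho<1$,
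\[
|\tilde R_L(\Phi(w))|\le C^{M^2}L^{-1/3}+C_\rho B\rho^M .
\]
Take $M=\lfloor(\log L)^{1/3}\rfloor$. The first term tends to zero. The second tends to zero for $d\le2$, where $B\le\log L$, and is $o(L)$ for $d=3$. This proves (2) and (3).

For the last sentence, note that $\mu_L$ is even in $\theta$. Also $\theta^2$ is an analytic function of $\lambda$ near $0$ that vanishes at $0$.
\end{proof}

\begin{Remark}
For $d=1$ the two corrections combine, since $\sum_k\nu_k^{-1}=1/6$:
\[
\mu_L=\frac{m^2\theta^2}L-\frac m{2L^2}\sum_{k\ge1}\Big(\pi k\sqrt{\pi^2k^2+4\theta^2}-\pi^2k^2-2\theta^2\Big)+o(L^{-2}).
\]
This is the prediction of \cite{ILW} for diffusivity $m$ and mobility $\rho(m-\rho)$ at density $\rho$. For $m=1$ and $\omega=\sinh^2\theta$, the correction is $L^{-2}(\omega^2/6-2\omega^3/15+\cdots)$. This agrees with the exact expansion in \cite[Section 5]{DDR}.
\end{Remark}

\begin{Remark}
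Take one species. Between a full and an empty reservoir, the Fano factor exceeds $1/3$ by
\[
\frac{1+o(1)}{3mL}\quad(d=1),\qquad \frac{(1+o(1))\log L}{\pi mL^2}\quad(d=2),
\]
and by an amount of order $L^{-2}$ for $d=3$.

Between two half-filled reservoirs the current is Gaussian to leading order. For $d\le3$, its cumulant of order $2r\ge6$, per unit time, is asymptotic to
\[
-\frac m{2L^2}\,(2r)!\binom{1/2}r\sum_k\nu_k^{1-r}.
\]
So for $d\ge2$ the corrections depend on the shape of the sample, whereas the leading term depends only on its conductance.
\end{Remark}

\begin{Remark}
The theorem concerns boxes whose contacts are whole faces. We do not treat general domains, or the point contacts used in the numerical work of \cite{ABDS}. For $d=3$ we expect that $R_L\to0$ on all of $\mathbb S$, but we have proved only statements (1) and (3).
\end{Remark}

\end{document}
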